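\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}

\title{Optimal representation of qudit states by small subsystems:\\ distances and state reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decomposition of $d$-level states of rank at most $r$ into smaller systems is presented. Each part consists of a $k$-level quantum system and a classical label with $m$ values. With $\kappa=\max\{1,r/k,dr/(k^2m)\}$, we show that $O(\kappa)$ fixed parts reproduce all trace distances within a factor $O(\sqrt\kappa)$, and that no decomposition has a factor of smaller order. The decomposition is used to reconstruct the state with error $\epsilon$ from $\Theta(\kappa dr/\epsilon^2)$ copies. This number is optimal for all $d,r,k,m$, even if the parts are chosen adaptively and measured jointly. As an example, a state of rank $r$ is represented by $O(dr)$ points in the Bloch sphere, with a distortion smaller by a factor of order $\sqrt d$ than that of the representation by $d(d-1)/2$ qubits.
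\end{abstract}

\section{Introduction}

L\'opez-Sald\'ivar, Casta\~nos, Man'ko and Man'ko \cite{source} showed that a $d$-level density matrix can be described by a quorum of $d(d-1)/2$ qubits. They obtain the qubits by adding null rows and columns and taking partial traces, and they apply them to state reconstruction. Their quorum determines the state. It leaves open how many small systems are needed, how well these can reflect the distances between states, and how many copies a reconstruction consumes.

Partial traces taken after a random unitary have been studied as a tool for dimension reduction. Winter \cite{winter} showed that one output of dimension $O(\sqrt d)$ preserves the distances between pure states. Harrow, Montanaro and Short \cite{hms} proved that dimension $O(\sqrt{dr})$ suffices for a fixed pair of states of rank $r$, and that an output of dimension $k$ must lose a factor of order $\sqrt{dr}/k$. Statements that hold for all subspaces at once, above the same threshold, were given by Hayden and Penington \cite{alpha}. At the opposite extreme, $O(dr)$ random expectation values determine a state of rank $r$ stably \cite{kabanava}, and a random measurement with $O(d^2)$ outcomes is as informative as the uniform one \cite{zonoid}.

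The number of copies needed for trace-norm error $\epsilon$ is also known in the extreme cases. It is $\Theta(dr/\epsilon^2)$ when whole copies are measured jointly \cite{ow,haah,ssw}, and $\Theta(dr^2/\epsilon^2)$ when they are measured one at a time \cite{guta,chen,nz}. Joint measurements on a bounded number of whole copies were settled recently \cite{nz,keskin}, and measurements with few outcomes are treated in \cite{lowe,adly}. The model in which only a few qubits and bits of each copy reach the observer was formulated by Doosti, Sweke and Wadhwa \cite{dsw}. In that model, the cost of testing equality to a known state is given in \cite{dsw,cdsw}. To our knowledge, the cost of reconstruction from such quantum messages has not been determined.

The aim of this work is to solve the representation and reconstruction problems for every size of the parts, up to absolute constants. We call a \emph{reduction of type $(k,m)$} any completely positive, trace-preserving map from $d\times d$ matrices to block-diagonal matrices with $m$ blocks of size $k$. The qubits of \cite{source} are reductions of type $(2,1)$. Throughout, $d\ge2$, $1\le r\le d$, $km\ge2$, and
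\begin{equation}
Q=\min\{k^2m,\;kd,\;dr\},\qquad
\kappa=\frac{dr}{Q}=\max\Big\{1,\;\frac rk,\;\frac{dr}{k^2m}\Big\}.
\end{equation}
We show that the least distortion of a representation is $\Theta(\sqrt\kappa)$ and that the least number of copies is $\Theta(\kappa dr/\epsilon^2)$. The main new step is a distance estimate that holds for all states simultaneously, without logarithmic loss, also when each part is too small to determine the state.

The paper is arranged as follows. In section 2 the decomposition is defined and its mean behavior is calculated. In section 3 we prove that it represents all states of rank $r$ at once. In section 4 the Fisher information is used to show that no decomposition does better. The reconstruction problem is solved in section 5, and section 6 contains examples and the comparison with \cite{source}. We close with some conclusions.

\section{Decomposition of a qudit state}

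In this section we define the reductions and calculate the mean distance between the reductions of two states. The trace, Hilbert--Schmidt and operator norms are written $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line unless they carry a subscript. We use the volume bound \cite{as}: a subset of the unit ball of a real $n$-dimensional normed space contains a $\delta$-net with at most $(1+2/\delta)^n$ points.

Assume for now that $km\le d$. The procedure has three steps.
\begin{enumerate}
\item Put $h=\lceil d/(km)\rceil$ and $D=kmh$, so that $d\le D<2d$. As in \cite{source}, extend $\rho$ by null rows and columns to a $D\times D$ matrix.
\item Draw independent Haar unitaries $U_1,\dots,U_L\in U(D)$, once and for all.
\item Regard $U_l\rho U_l^\dagger$ as a state on $\C^k\otimes\C^m\otimes\C^h$. Measure the second factor in its standard basis and trace out the third.
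\end{enumerate}
If $T$ denotes the last operation, the reductions are $\Phi_l(\rho)=T(U_l\rho U_l^\dagger)$. For $m=1$ each of them is the random channel of \cite{hms}.

For a Hermitian $D\times D$ matrix $X$ let $X_0=X-(\Tr X)\id/D$, and define the seminorms
\begin{equation}
f(X)=\|T(X_0)\|_1,\qquad F(X)=\frac1L\sum_{l=1}^Lf(U_lXU_l^\dagger),\qquad N(X)=\E f(UXU^\dagger),
\end{equation}
with $U$ Haar distributed. Note that $f(X)\le2\|X\|_1$, and that $F(\rho-\sigma)$ is the average trace-norm distance between the reductions of $\rho$ and $\sigma$. For $u>0$ we also use the interpolation norm
\begin{equation}\label{K}
K_u(X)=\min_{X=X'+X''}\big(\|X'\|_1+\sqrt u\,\|X''\|_2\big)
=\max\big\{\Tr XY:\ \|Y\|_\infty\le1,\ \|Y\|_2\le\sqrt u\big\}.
\end{equation}
All matrices here are Hermitian, and the two expressions agree by duality. We put $t=k/h=k^2m/D$ and $K=K_t$.

\begin{lemma}\label{mean}
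For every $X$ one has $N(X)\le3K(X)$. If $\Tr X=0$, then $N(X)\ge c_1K(X)$.
\end{lemma}

To prove this, let $A(X)$ be the first block of $T(UX_0U^\dagger)$. All blocks have the same distribution, so $N(X)=m\,\E\|A(X)\|_1$. For a traceless Hermitian $Z$, Schur orthogonality gives
\[
\E\big[\Tr(ZUX_0U^\dagger)\Tr(ZUY_0U^\dagger)\big]=\frac{\|Z\|_2^2\,\Tr X_0Y_0}{D^2-1}.
\]
We sum over $Z=B\otimes\id_h$, where $B$ runs through an orthonormal basis of the traceless Hermitian block-diagonal matrices. The result is
\begin{equation}\label{second}
m\,\E\Tr A(X)A(Y)=\gamma\Tr X_0Y_0,\qquad
\gamma=\frac{h(k^2m-1)}{D^2-1},\qquad \frac k{2D}\le\gamma\le\frac kD .
\end{equation}

Consider the seminorm $\nu(X)=m(\E\|A(X)\|_1^2)^{1/2}$. From $\|A\|_1\le\sqrt k\|A\|_2$ and Eq.~(\ref{second}) we get $\nu(X)\le\sqrt t\|X\|_2$. If $X$ is a projector of rank one, then $\|A(X)\|_1\le p+1/m$, where $p$ is the probability of the first label. Since $\E p^2=kh(kh+1)/(D(D+1))\le2/m^2$, such a projector has $\nu(X)\le3$. Hence $\nu(X)\le3\|X\|_1$ for all $X$, and
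\begin{equation}\label{nu}
N(X)\le\nu(X)\le3K(X).
\end{equation}

For the lower bound let $Y$ attain the maximum in Eq.~(\ref{K}). The eigenvalues $y_i$ of $Y_0$ satisfy $\sum y_i=0$, $|y_i|\le2$ and $h\sum y_i^2\le k$. For a unit vector $x\in\C^k$ we have $\langle x|A(Y)|x\rangle=\Tr Y_0\Pi$, where $\Pi$ is a uniformly random projector of rank $h$. We can realize $\Pi$ as the projector onto the range of a $D\times h$ matrix $G$ of independent complex Gaussians with $\E|G_{ij}|^2=1$. Unitary invariance gives $\E[GG^\dagger|\Pi]=D\Pi$. By Jensen's inequality, and because $-\ln(1-z)\le z+z^2$ for $|z|\le1/2$,
\[
\E\, e^{\pm D\Tr(Y_0\Pi)/4}\le\E\, e^{\pm\Tr(Y_0GG^\dagger)/4}=\prod_i(1\mp y_i/4)^{-h}\le e^{k/16}.
\]
The norm $\|A(Y)\|_\infty$ is at most twice the maximum of $|\langle x|A(Y)|x\rangle|$ over a $1/4$-net of the sphere, and such a net needs at most $81^k$ points. Therefore $\xi=D\|A(Y)\|_\infty/k$ obeys
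\[
\E e^{k\xi/8}\le2\cdot81^ke^{k/16}\le e^{6k}.
\]
It follows that $\E e^{\xi/8}\le e^6$, so $(\E\xi^4)^{1/2}\le C_0$. For traceless $X$ and any $a>0$, Eqs.~(\ref{second}) and (\ref{nu}), the inequality $\xi\le a+\xi^2/a$ and Cauchy--Schwarz give
\[
K(X)=\Tr X_0Y_0\le2m\,\E\big[\|A(X)\|_1\,\xi\big]\le2aN(X)+\frac{6C_0}{a}K(X).
\]
The choice $a=12C_0$ proves the lemma with $c_1=1/(48C_0)$.

\section{Geometric representation of a qudit system}

Here we show that one choice of the unitaries works for all states. Let $\theta_r(\rho)$ be the sum of the eigenvalues of $\rho$ other than the $r$ largest. It vanishes when $\rho$ has rank at most $r$.

\begin{theorem}\label{rep}
For all $d,r,k,m$ there are $L\le C\kappa$ reductions of type $(k,m)$ such that every pair of $d$-level states satisfies
\begin{equation}\label{main}
\|\rho-\sigma\|_1\le C\sqrt\kappa\;\frac1L\sum_{l=1}^L\|\Phi_l(\rho)-\Phi_l(\sigma)\|_1+4\,\theta_r(\rho).
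\end{equation}
\end{theorem}

In particular, the reductions distinguish a state of rank at most $r$ from every other state, of any rank. The theorem rests on the following estimate for the procedure of section 2.

\begin{lemma}\label{unif}
Let $0<\eta\le1$, $0<\delta\le1/300$ and $L\ge C\ln(3/\delta)/(\delta\eta)^2$. With probability at least $1-e^{-D}$, all Hermitian $X$ satisfy
\[
|F(X)-N(X)|\le344\,\delta\,\|X\|_*,\qquad\text{where}\quad \|X\|_*=K(X)+\eta\|X\|_1 .
\]
\end{lemma}

The proof follows the net method of Dvoretzky's theorem, with scales chosen as in Dudley's chaining \cite{as}. A single union bound is not enough, because a matrix dominated by a few eigenvalues concentrates too weakly. We therefore expose the eigenvectors in groups, beginning with the largest eigenvalues.

\paragraph{Groups of eigenvalues.}
Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_D)$ with $|\lambda_1|\ge\dots\ge|\lambda_D|$, and let $\tau(q)=(\sum_{i>q}\lambda_i^2)^{1/2}$. Start from $q_0=0$ and write $\tau_p=\tau(q_p)$. While $\tau_p>0$, let $q'_{p+1}$ be the least $q$ with $\tau(q)\le\tau_p/2$. Put $q_{p+1}=q'_{p+1}$ if this number is at most $D/2$, and $q_{p+1}=D$ otherwise. The process stops at some $J$ with $\tau_J=0$. For $p<J$ we have
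\[
q_p\le D/2,\qquad q_p<q_{p+1}\le2q'_{p+1},\qquad \tau_{p+1}\le\tau_p/2 .
\]
We claim that
\begin{equation}\label{sums}
\sum_{p<J}\tau_p\sqrt{\min(q_{p+1},t)}\le6K(\Lambda),\qquad
\sum_{p<J}\tau_p\sqrt{q_{p+1}}\le6\|\Lambda\|_1 .
\end{equation}

To see this, fix $u>0$ and put $w_i=\sqrt{\min(i,u)}-\sqrt{\min(i-1,u)}$. Every $p$ with $q'_{p+1}\ge i$ has $\tau_p<2\tau(i-1)$, so these $\tau_p$ add up to at most $4\tau(i-1)$. Hence
\[
\sum_{p<J}\tau_p\sqrt{\min(q_{p+1},u)}\le4\sqrt2\,S(s(\Lambda)),\qquad
S(v)=\sum_{i=1}^Dw_i\Big(\sum_{j\ge i}v_j^2\Big)^{1/2},
\]
where $s(\cdot)$ is the vector of singular values in decreasing order. The seminorm $S$ satisfies $S(v)\le\sqrt u\|v\|_2$. Its value on the indicator of the first $q$ coordinates is at most $q$, so $S(v)\le\|v\|_1$ for every nonnegative nonincreasing $v$. If $\Lambda=X'+X''$, Mirsky's inequality $\|s(\Lambda)-s(X')\|_2\le\|X''\|_2$ \cite{bhatia} now gives $S(s(\Lambda))\le\|X'\|_1+\sqrt u\|X''\|_2$. Thus $S(s(\Lambda))\le K_u(\Lambda)\le\|\Lambda\|_1$. The choices $u=t$ and $u=D$ prove Eq.~(\ref{sums}).

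\paragraph{A net built group by group.}
Let $\mathcal H_p\cong U(D-q_p)$ be the group of unitaries that fix the first $q_p$ basis vectors. Choose $\mathcal N_p\subset\mathcal H_p$ so that the block of columns $q_p+1,\dots,q_{p+1}$ of any element of $\mathcal H_p$ is within $\delta$, in operator norm, of the same block of an element of $\mathcal N_p$. By the volume bound we may take $|\mathcal N_p|\le(3/\delta)^{2D(q_{p+1}-q_p)}$. Consequently
\begin{equation}\label{count}
|\mathcal N_0|\cdots|\mathcal N_p|\le(3/\delta)^{2Dq_{p+1}} .
\end{equation}

Given $V_p\in\mathcal H_p$, take its approximation $W_p\in\mathcal N_p$ and write
\[
W_p^\dagger V_p=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},
\]
with $M_{11}$ of size $q_{p+1}$. The other blocks are absent if $q_{p+1}=D$. We have $\|M_{11}-\id\|_\infty\le\delta$ and, by unitarity, $\|M_{12}\|_\infty=\|M_{21}\|_\infty\le\delta$. The polar decomposition of the last block is $M_{22}=(\id-M_{21}M_{21}^\dagger)^{1/2}O$ with $O$ unitary. Put $V_{p+1}=\id\oplus O\in\mathcal H_{p+1}$. Then $V_p=W_pR\,V_{p+1}$, where
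\[
R=\begin{pmatrix}M_{11}&M_{12}O^\dagger\\M_{21}&(\id-M_{21}M_{21}^\dagger)^{1/2}\end{pmatrix}\in\mathcal H_p,
\qquad\|R-\id\|_\infty\le2\delta .
\]
The range of $R-\id$ lies in $\C^{q_{p+1}}\oplus\operatorname{ran}M_{21}$, so its rank is at most $2q_{p+1}$.

Let $\Theta$ be $V_{p+1}\Lambda V_{p+1}^\dagger$ with $\lambda_1,\dots,\lambda_{q_p}$ replaced by zero, so that $\|\Theta\|_2=\tau_p$. The omitted part commutes with $\mathcal H_p$. Therefore
\[
E_p:=V_p\Lambda V_p^\dagger-W_pV_{p+1}\Lambda V_{p+1}^\dagger W_p^\dagger
=W_p\big[(R-\id)\Theta R^\dagger+\Theta(R-\id)^\dagger\big]W_p^\dagger .
\]
This matrix has rank at most $4q_{p+1}$ and $\|E_p\|_2\le4\delta\tau_p$, which gives
\[
\|E_p\|_*\le8\delta\tau_p\Big(\sqrt{\min(q_{p+1},t)}+\eta\sqrt{q_{p+1}}\Big).
\]
We iterate from an arbitrary $V_0\in U(D)$ and use $V_J\Lambda V_J^\dagger=\Lambda$. By Eq.~(\ref{sums}), the product $W=W_0\cdots W_{J-1}$ satisfies
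\[
\|V_0\Lambda V_0^\dagger-W\Lambda W^\dagger\|_*\le48\,\delta\,\|\Lambda\|_* .
\]

Now let $\Lambda$ run through a $\delta$-net, of size at most $(3/\delta)^D$, of the real diagonal matrices in the unit ball of $\|\cdot\|_*$. Reorder the entries of each by decreasing modulus. The resulting matrices $W\Lambda W^\dagger$ form a $49\delta$-net $\mathcal X$ of the whole unit ball.

\paragraph{Concentration on the net.}
For a fixed $\Lambda$ define $g_p(V)=\E_Hf(VH\Lambda H^\dagger V^\dagger)$, with $H$ Haar distributed in $\mathcal H_p$. Then $g_0=N(\Lambda)$ and $g_J(V)=f(V\Lambda V^\dagger)$. The function $g_p$ is invariant under right multiplication by $\mathcal H_p$, and $g_p(V)=\E_{H\in\mathcal H_p}g_{p+1}(VH)$. It follows that
\[
F(W\Lambda W^\dagger)-N(\Lambda)=\sum_{p<J}\zeta_p,\qquad
\zeta_p=\frac1L\sum_{l=1}^L(g_{p+1}-g_p)(U_lW_0\cdots W_p).
\]
Thus $\zeta_p$ involves only the first $p+1$ factors of $W$.

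We use the following result of Meckes and Meckes \cite{meckes}. A function of independent Haar unitaries of size $n$, which is $\ell$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt distances, differs from its mean by more than $z$ with probability at most $2e^{-cnz^2/\ell^2}$.

The matrices $U_lW_0\cdots W_p$ have the same joint distribution as $U_l'H_l$, where all $U_l'\in U(D)$ and $H_l\in\mathcal H_p$ are independent and Haar distributed. Given the $U_l'$, the variable $\zeta_p$ has mean zero. Only the eigenvalues after $q_p$ are moved by $\mathcal H_p$, and
\[
\|H\Theta H^\dagger-H'\Theta H'^\dagger\|_1\le2\|\Theta\|_2\|H-H'\|_2 .
\]
Hence $\zeta_p$ is a $4\tau_p/\sqrt L$-Lipschitz function of $(H_1,\dots,H_L)$. Since $D-q_p\ge D/2$, a suitable $a=C\sqrt{\ln(3/\delta)}$ gives
\[
\Pr\Big(|\zeta_p|>a\,\tau_p\sqrt{q_{p+1}/L}\Big)\le2(3/\delta)^{-5Dq_{p+1}} .
\]
By Eq.~(\ref{count}), the probability that this happens for some $\Lambda$, $p$ and $W_0,\dots,W_p$ is at most
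\[
(3/\delta)^D\sum_{q\ge1}2(3/\delta)^{-3Dq}\le e^{-D}.
\]
Outside this event, Eq.~(\ref{sums}) and the assumption on $L$ give $|F-N|\le6a/(\eta\sqrt L)\le\delta$ on $\mathcal X$.

Finally, let $\mu$ be the maximum of $F$ on the unit ball of $\|\cdot\|_*$. On this ball $N\le3$, so $\mu\le3+\delta+49\delta\mu$, and thus $\mu\le4$. Every point of the ball then satisfies $|F-N|\le\delta+49\delta(4+3)=344\delta$. This proves Lemma~\ref{unif}.

\paragraph{Distances between states.}
We now prove Theorem~\ref{rep}, first for $km\le d$. Take $\eta=\min\{1,\sqrt{t/r}\}$, so that $\eta^{-2}\le2\kappa$, and fix $\delta$ with $344\delta\le c_1/6$. Lemma~\ref{unif} applies with some $L\le C\kappa$.

Let $\rho,\sigma$ be any states on $\C^D$ and let $\Delta=\rho-\sigma$. Since $\Delta\le\rho$, the ordered eigenvalues of $\Delta$ do not exceed those of $\rho$. Let $P$ project onto the eigenvectors of the $r$ largest positive eigenvalues of $\Delta$, or of all the positive ones if there are fewer. Then $\|\Delta\|_1/2\le\Tr\Delta P+\theta_r(\rho)$. The matrix $Y=\eta P$ is admissible in Eq.~(\ref{K}), so
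\begin{equation}\label{cone}
\eta\|\Delta\|_1\le2K(\Delta)+2\eta\,\theta_r(\rho).
\end{equation}
The two lemmas and Eq.~(\ref{cone}) give
\[
F(\Delta)\ge c_1K(\Delta)-\frac{c_1}6\|\Delta\|_*
\ge\frac{c_1}2K(\Delta)-\frac{c_1}3\eta\,\theta_r(\rho)
\ge\frac{c_1\eta}4\Big(\|\Delta\|_1-\frac{10}3\theta_r(\rho)\Big),
\]
which implies Eq.~(\ref{main}). The same estimates identify the average distance up to constants:
\begin{equation}\label{two}
cK(\rho-\sigma)\le F(\rho-\sigma)\le CK(\rho-\sigma)\qquad\text{if }\operatorname{rank}\rho\le r .
\end{equation}

For arbitrary $(k,m)$ we use only part of the available output, namely
\[
k'=\min\{k,\lceil\sqrt{dr}\,\rceil\},\qquad m'=\min\{m,\lfloor d/k'\rfloor,\lceil dr/k'^2\rceil\}.
\]
These numbers satisfy
\begin{equation}\label{prime}
2\le k'm'\le d,\qquad Q/2\le k'^2m'\le5Q .
\end{equation}
Indeed, $k'^2m'\ge\min\{k^2m,kd/2,dr\}$ if $k'=k$, and $k'^2\ge dr$ otherwise. Also, $k'^2m'$ is at most each of $k^2m$, $kd$ and $dr+k'^2\le5dr$. The value of $\kappa$ for the type $(k',m')$ is thus at most twice that for $(k,m)$, and the theorem follows.

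\section{Limits for a general decomposition}

In this section we bound the information carried by an arbitrary reduction, and deduce that Theorem~\ref{rep} is optimal. The tool is the trace of the Fisher information. It was used for measurements by Gill and Massar \cite{gm} and for classical messages by Barnes, Han and \"Ozg\"ur \cite{bho}. As in the work of Nayak and Zhou \cite{nz}, we apply it to variations of the support of a state with flat spectrum.

For a positive semidefinite matrix $\omega$ with derivative $\dot\omega$, the quantum Fisher information \cite{bc} can be written as
\begin{equation}\label{fisher}
\mathcal J(\omega,\dot\omega)=\sup_{A=A^\dagger}\big(2\Tr\dot\omega A-\Tr\omega A^2\big).
\end{equation}
We need four standard properties.
\begin{enumerate}
\item[(a)] It does not increase under a channel $\Phi$, by the Kadison--Schwarz inequality $\Phi^\dagger(A)^2\le\Phi^\dagger(A^2)$.
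\item[(b)] For block-diagonal $\omega$ and $\dot\omega$ the supremum may be restricted to block-diagonal $A$. So $\mathcal J$ is additive over direct sums, and equals $\sum_{p_y>0}\dot p_y^2/p_y$ for a smooth family of probability distributions.
\item[(c)] When finite, it equals $\Tr\omega A^2$, where $\dot\omega=(A\omega+\omega A)/2$. For a normalized family $\sigma$ this gives $\mathcal J(\omega\otimes\sigma)=\mathcal J(\omega)+(\Tr\omega)\mathcal J(\sigma)$.
\item[(d)] If $\omega=\Gamma\Gamma^\dagger$ and $\dot\omega=\Gamma'\Gamma^\dagger+\Gamma\Gamma'^\dagger$, completing the square in Eq.~(\ref{fisher}) gives $\mathcal J\le4\|\Gamma'\|_2^2$.
\end{enumerate}

\begin{lemma}\label{trace}
Let $\Phi$ be a reduction of type $(k,m)$, and let $\Psi$ be a $d\times s$ matrix with $s\le r$ and $\|\Psi\|_2=1$. Then
\[
\Xi\mapsto\mathcal J\big(\Phi(\Psi\Psi^\dagger),\,\Phi(\Xi\Psi^\dagger+\Psi\Xi^\dagger)\big)
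\]
is a nonnegative quadratic form on the real Euclidean space $\C^{d\times s}$, and its trace is at most $8Q$.
\end{lemma}

To prove this, write $\omega$ and $\dot\omega$ for the two arguments. For Hermitian $A$,
\[
\Tr\dot\omega A=2\operatorname{Re}\Tr\big(\Xi^\dagger\Phi^\dagger(A)\Psi\big),\qquad
\|\Phi^\dagger(A)\Psi\|_2^2\le\Tr\omega A^2 .
\]
Let $A_i$ be a basis of the Hermitian block-diagonal matrices, modulo the null space of the form $\Tr\omega A^2$, which is orthonormal for this form. It has at most $k^2m$ elements. Then
\[
\mathcal J=4\sum_i\big[\operatorname{Re}\Tr(\Xi^\dagger\Phi^\dagger(A_i)\Psi)\big]^2 .
\]
This is a quadratic form with trace $4\sum_i\|\Phi^\dagger(A_i)\Psi\|_2^2\le4k^2m$.

Next, choose Kraus operators $B_j$ of $\Phi$ that each map into one block. Let $\Pi_j$ be the smallest projector on $\C^s$ with $B_j\Psi\Pi_j=B_j\Psi$. Its rank is at most $\min(k,s)$. Property (d), with $\Gamma=(B_1\Psi,B_2\Psi,\dots)$ and $\Gamma'=(B_1\Xi\Pi_1,B_2\Xi\Pi_2,\dots)$, gives $\mathcal J\le4\sum_j\|B_j\Xi\Pi_j\|_2^2$. The trace of the right-hand side is
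\[
8\sum_j\|B_j\|_2^2\operatorname{rank}\Pi_j\le8d\min(k,r).
\]
The two bounds together prove the lemma.

We apply it to the following states of rank at most $r$. Put $s=\min(r,\lfloor d/2\rfloor)$ and $s'=d-s$, so that $s\ge r/3$ and $s'\ge d/2\ge s$. For $Z\in\C^{s'\times s}$ let
\begin{equation}\label{family}
\Psi_Z=\frac1{\sqrt{s+\|Z\|_2^2}}\begin{pmatrix}\id_s\\Z\end{pmatrix},\qquad
\rho_Z=\Psi_Z\Psi_Z^\dagger=\frac1{s+\|Z\|_2^2}\begin{pmatrix}\id_s&Z^\dagger\\Z&ZZ^\dagger\end{pmatrix}.
\end{equation}
The derivative of $Z\mapsto\Psi_Z$ has norm at most $1/\sqrt s$. If $\partial_i$ runs over the $2ss'$ real coordinates of $Z$, then for every $Z$ and every reduction
\begin{equation}\label{one}
\sum_i\mathcal J\big(\Phi(\rho_Z),\partial_i\Phi(\rho_Z)\big)\le\frac{8Q}s .
\end{equation}
Let $G$ be an $s'\times s$ complex Gaussian matrix, normalized as before. Its moments are $\E\Tr G^\dagger G=ss'$ and $\E\Tr(G^\dagger G)^2=ss'(s+s')$, so H\"older's inequality gives
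\begin{equation}\label{gauss}
\E\|G\|_1\ge\frac{(ss')^{3/2}}{\sqrt{ss'(s+s')}}\ge s\sqrt{s'/2}.
\end{equation}

\begin{theorem}\label{opt}
Suppose that reductions $\Phi_1,\dots,\Phi_L$ of type $(k,m)$ satisfy
\begin{equation}\label{dist}
\|\rho-\sigma\|_1\le\frac ML\sum_{l=1}^L\|\Phi_l(\rho)-\Phi_l(\sigma)\|_1
\end{equation}
for all states of rank at most $r$. Then $M\ge\sqrt{\kappa/12}$ and $L\ge dr/(k^2m)$.
\end{theorem}

We call the least such $M$ the distortion. To bound it, apply Eq.~(\ref{dist}) to $\rho_{zG}$ and $\rho_0$, divide by $z$, and let $z\downarrow0$. The left side becomes $2\|G\|_1/s$, whose mean is at least $\sqrt d$ by Eq.~(\ref{gauss}). On the right, the choice $A=\|\dot\omega\|_1\operatorname{sgn}\dot\omega$ in Eq.~(\ref{fisher}) shows that $\|\dot\omega\|_1^2\le\mathcal J$ for each reduction. The real coordinates of $G$ have variance $1/2$, so $\E\mathcal J\le4Q/s$ by Eq.~(\ref{one}). Hence $\sqrt d\le2M\sqrt{Q/s}$, which is the first claim.

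The states of rank $r$ form a manifold of dimension $2dr-r^2-1\ge dr-1$. The reductions map it continuously and injectively into a space of dimension $L(k^2m-1)$, and invariance of domain gives the second claim.

Thus the distortion in Theorem~\ref{rep} always has the optimal order. The number of reductions also has the optimal order when $km\le d$, since then $\kappa=\max\{1,dr/(k^2m)\}$.

\section{Qudit reconstruction}

In this section we determine how many copies a reconstruction consumes. A protocol treats $n$ copies of $\rho$ in turn. Each copy passes through a reduction of type $(k,m)$, and only the output reaches the observer. The observer can store and process all the outputs in a quantum memory of any finite size. Each reduction may be chosen as a function of a random seed and of all earlier measurement results. No entanglement is shared in advance, and all classical variables take finitely many values.

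\begin{theorem}\label{copies}
Let $0<\epsilon\le10^{-3}$. The least $n$ for which a protocol returns an estimate $\tilde\rho$ with $\|\tilde\rho-\rho\|_1\le\epsilon$, with probability at least $2/3$ for every $\rho$ of rank at most $r$, is
\begin{equation}\label{rate}
n=\Theta\!\left(\frac{dr}{\epsilon^2}\max\Big\{1,\;\frac rk,\;\frac{dr}{k^2m}\Big\}\right).
\end{equation}
The constants are absolute, and the upper bound is attained with the fixed reductions of Theorem~\ref{rep}.
\end{theorem}

\paragraph{The reconstruction procedure.}
We use the estimator of O'Donnell and Wright \cite{ow}, which from $j$ copies of a $k'$-level state has mean squared Hilbert--Schmidt error at most $4k'/j$. Its mean trace-norm error is therefore at most $2k'/\sqrt j$.
\begin{enumerate}
\item Apply each of the $L$ reductions of Theorem~\ref{rep}, of type $(k',m')$, to $n'$ copies.
\item For each $l$, sort the outputs by their label $b$. Estimate the normalized block from the $n_b$ outputs with that label and give it the weight $n_b/n'$. Call the resulting block-diagonal matrix $\tilde\omega_l$.
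\item Return a state $\tilde\rho$ that minimizes $\sum_l\|\Phi_l(\tilde\rho)-\tilde\omega_l\|_1$. This is a semidefinite program.
\end{enumerate}
If $p_b$ is the probability of the label $b$, then
\[
\E\|\tilde\omega_l-\Phi_l(\rho)\|_1
\le\sum_b\E\Big|\frac{n_b}{n'}-p_b\Big|+\frac{2k'}{n'}\,\E\sum_b\sqrt{n_b}
\le3\sqrt{\frac{k'^2m'}{n'}}\le3\sqrt{\frac{5Q}{n'}},
\]
by Eq.~(\ref{prime}). The choice of $\tilde\rho$ ensures that $\sum_l\|\Phi_l(\tilde\rho)-\Phi_l(\rho)\|_1\le2\sum_l\|\tilde\omega_l-\Phi_l(\rho)\|_1$. Since $\kappa Q=dr$, Eq.~(\ref{main}) gives, for every state $\rho$,
\begin{equation}\label{robust}
\E\|\tilde\rho-\rho\|_1\le C\sqrt{\frac{dr}{n'}}+4\,\theta_r(\rho).
\end{equation}
Take $n'=\lceil Cdr/\epsilon^2\rceil$. For rank at most $r$, Markov's inequality gives error at most $\epsilon/2$ with probability at least $2/3$. Steps 2 and 3 constitute a single measurement, and rounding $\tilde\rho$ to an $\epsilon/2$-net makes its set of outcomes finite. The total number of copies is $Ln'\le C\kappa dr/\epsilon^2$.

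\paragraph{The lower bound.}
Run any protocol on the states (\ref{family}). Before a copy arrives, the observer holds a state $\bigoplus_y\omega_y$, where $y$ is the classical record, including the seed. After the copy arrives the state is $\bigoplus_y\omega_y\otimes\Phi_y(\rho_Z)$. By properties (b) and (c) and Eq.~(\ref{one}), the Fisher information, summed over the coordinates of $Z$, grows by at most $8Q/s$. It is initially zero, and by (a) the operations of the observer do not increase it. The distribution $p_y(Z)$ of the final record therefore satisfies
\[
\sum_{y:\,p_y>0}\frac{|\nabla p_y(Z)|^2}{p_y(Z)}\le\frac{8nQ}s\qquad\text{for all }Z .
\]

Choose $Z=\beta G$ with $\beta=300\,\epsilon/\sqrt{s'}$. We pass to the mutual information $I(Z:y)$ as in \cite{aras}. For independent centered Gaussian coordinates of variance $v$, the logarithmic Sobolev inequality \cite{gross} states that
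\[
\E(p\ln p)-\E p\,\ln\E p\le\frac v2\,\E\frac{|\nabla p|^2}p .
\]
Applying it to each $p_y$ with $v=\beta^2/2$ and summing, we obtain
\begin{equation}\label{upperI}
I(Z:y)\le\frac{2\beta^2nQ}s=\frac{2\cdot300^2\,\epsilon^2nQ}{ss'}.
\end{equation}

Let $\Omega_y$ be the set of $Z$ such that $\|Z\|_2^2\le s$ and $\rho_Z$ is within $\epsilon$ of the estimate made on the record $y$. Markov's inequality gives $\Pr(\|Z\|_2^2>s)\le\beta^2s'<1/6$. A successful protocol thus has $Z\in\Omega_y$ with probability at least $1/2$.

Each set $\Omega_y$ is small. Take $Z,Z'\in\Omega_y$, and let $\alpha,\alpha'\ge1/(2s)$ be the scalar prefactors of $\rho_Z,\rho_{Z'}$ in Eq.~(\ref{family}). From $\|\rho_Z-\rho_{Z'}\|_1\le2\epsilon$, the first diagonal block gives $s|\alpha-\alpha'|\le2\epsilon$, and the off-diagonal blocks give $\|\alpha Z-\alpha'Z'\|_1\le\epsilon$. As $\|Z'\|_1\le\sqrt s\|Z'\|_2\le s$, we find $\|Z-Z'\|_1\le6\epsilon s$. By Anderson's inequality \cite{anderson}, translating a symmetric convex set does not increase its centered Gaussian measure. Hence each $\Omega_y$ has prior probability at most
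\[
\pi_0=\Pr\big(\|G\|_1\le s\sqrt{s'}/50\big).
\]
The trace norm is $\sqrt s$-Lipschitz, so Gaussian concentration \cite{as} and Eq.~(\ref{gauss}) give $\pi_0\le e^{-ss'/4}$. Moreover $\pi_0\le1/16$. For $ss'\ge12$ this follows from the last bound, and for $ss'<12$ it follows from $\pi_0\le\Pr(|G_{11}|\le1/4)$.

The event $Z\in\Omega_y$ has probability at least $1/2$ under the joint distribution, and at most $\pi_0$ under the product of the marginals. The monotonicity of relative entropy then gives
\[
I(Z:y)\ge\frac12\ln\frac1{\pi_0}-\ln2\ge\frac14\ln\frac1{\pi_0}\ge\frac{ss'}{16}.
\]
Together with Eq.~(\ref{upperI}) and $ss'\ge dr/6$, this yields $n\ge c(dr)^2/(Q\epsilon^2)=c\kappa dr/\epsilon^2$, and Theorem~\ref{copies} is proved.

\section{Example: Bloch points and qubit registers}

In this section we specialize the results, beginning with $(k,m)=(2,1)$. Each reduction is then a point $\mathcal P_l(\rho)$ in the Bloch sphere, and the trace-norm distance between two qubits is the Euclidean distance between their points. Here $t=4/D\le2$, so $\sqrt{t/2}\,\|X\|_2\le K(X)\le\sqrt t\,\|X\|_2$. By Eq.~(\ref{two}), $L=O(dr)$ points satisfy
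\begin{equation}
\frac c{\sqrt d}\|\rho-\sigma\|_2\le\frac1L\sum_{l=1}^L|\mathcal P_l(\rho)-\mathcal P_l(\sigma)|\le\frac C{\sqrt d}\|\rho-\sigma\|_2
\end{equation}
for every $\rho$ of rank at most $r$ and every state $\sigma$ on $\C^D$. All points of $\sigma=\id/D$ lie at the center. The mean distance of the points of $\rho$ from the center is therefore comparable to $[(\Tr\rho^2-1/D)/d]^{1/2}$, which gives a geometric reading of the purity. The distortion is $\Theta(\sqrt{dr})$, and the reconstruction takes $\Theta(d^2r^2/\epsilon^2)$ copies.

For comparison, consider a quorum as in \cite{source}. It has one qubit for each pair $i<j$, with $\rho_{ij}$ off the diagonal and sums of populations on the diagonal. Let $\rho$ and $\sigma$ be the normalized projectors onto two disjoint sets of $s=\min(r,\lfloor d/2\rfloor)$ Fourier vectors. Their difference $\Delta$ has zero diagonal, $\|\Delta\|_1=2$ and $\|\Delta\|_2^2=2/s$. The average distance between their Bloch points is
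\[
\frac2{d(d-1)}\sum_{i<j}2|\Delta_{ij}|\le2\sqrt{\frac2{s\,d(d-1)}} .
\]
The distortion of this quorum is thus at least $\sqrt{s\,d(d-1)/2}\ge cd\sqrt r$. The present representation gains a factor of order $\sqrt d$ for every rank, and it uses $O(dr)$ points in place of $d(d-1)/2$.

As a second example, suppose that $q$ qubits and no classical label are kept from each copy, with $2\le2^q\le d$. By Eq.~(\ref{rate}), a general state needs $\Theta(d^4/(4^q\epsilon^2))$ copies. A state of rank $r$ is reconstructed at the unrestricted rate $dr/\epsilon^2$ exactly when $q\ge\frac12\log_2(dr)-O(1)$. If classical labels are free, the threshold drops to $q\ge\log_2r-O(1)$.

\section{Conclusions}

A decomposition of qudit states into parts of any prescribed quantum and classical size has been given. It keeps the extension and the partial trace used in \cite{source}, and places a fixed unitary between them. Its distortion has the least possible order, and so does its number of parts when $km\le d$.

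The decomposition leads to a reconstruction that uses the optimal number of copies, Eq.~(\ref{rate}), and that is stable for states which are only close to rank $r$, Eq.~(\ref{robust}). Adaptivity and shared randomness can save only a constant factor. As long as $k^2m\le\min(kd,dr)$, one more qubit per copy is worth two classical bits.

The constants have not been optimized, so no gain is claimed for a fixed small dimension such as the qutrit. The unitaries are obtained by a probabilistic argument, and an explicit choice with short circuits is left open.

\end{document}
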